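\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\SS{\mathbb S^1}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\LL{\mathcal L}
\def\Hs{H^1_{\rm sym}}
\def\e{\varepsilon}
\def\f{\varphi}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Regular polygons and convex energies]
{A polygonal P\'olya--Szeg\H o principle for arbitrary convex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\ge5$, the regular $n$-gon minimizes the energy
$\inf_u\int(\Phi(|\nabla u|)-F(u))$ among convex $n$-gons of given area, for
every Young function $\Phi$ and every continuous nondecreasing $F$. Torsional
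rigidity corresponds to quadratic $\Phi$ and linear $F$. We also prove a
rearrangement principle: a function with connected superlevel sets on a convex
$n$-gon can be replaced by a single function on the regular $n$-gon whose
superlevel sets are no smaller, and whose convex gradient integrals are all no
larger. The polygon is not partitioned. Instead, functions are encoded by
families of support functions, which are averaged by a doubly stochastic
operator.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Schwarz symmetrization preserves the distribution of a function and lowers all
convex integrals of the modulus of its gradient. For this reason the disc is
optimal not only for torsional rigidity, but for a whole class of variational
energies. The aim of this paper is to show that the regular polygon has the same
property among convex polygons with a given number of sides.

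By a {\it Young function} we mean a convex function
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi\not\equiv0$. Given such
a $\Phi$ and a continuous nondecreasing $F$ with $F(0)=0$, set
$$
\E_{\Phi,F}(D):=\inf\Big\{\int_D\big(\Phi(|\nabla u|)-F(u)\big)\,dx\ :\
u\in{\rm Lip}(\overline D),\ u\ge0,\ u|_{\partial D}=0\Big\}.
$$
For $\Phi(g)=g^2$ and $F(t)=2t$, this is minus the torsional rigidity of $D$.
P\'olya and Szeg\H o \cite{PS} conjectured that the regular $n$-gon has the
largest torsional rigidity among $n$-gons of given area, and settled the cases
$n=3,4$ by Steiner symmetrization.

Let us recall what is known for $n\ge5$. Bogosel, Bucur and Fragal\`a
\cite{BBF1} proved that the regular $n$-gon is a strict local maximizer among
convex $n$-gons, starting from the triangular coverings of Solynin and Zalgaller
\cite{SZ}. The conjecture was then proved for all simple polygons by the same
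authors \cite{BBF2} and by Wang \cite{W1}, and its analogue for the first
eigenvalue by Wang \cite{W1} and Li \cite{Li}. Gui, Hu, Huang, Li and Yang
\cite{GHHLY} showed that convex polygons which are stationary for torsion are
regular. The Cheeger constant had been treated in \cite{BF}.

The closest work to ours is Wang's paper \cite{W2}. It covers the
Sobolev--Poincar\'e constants of the $p$-Laplacian of order $q\le p$. It also
associates with a function $u$ on a polygon a function $v$ on the regular polygon
with no larger Dirichlet integral and with $\int F(v)\ge\int F(u)$, for $F$ in a
class in which $F(\sqrt t\,)$ is concave. The proofs in \cite{BBF1,BBF2,Li,W1,W2}
cut the polygon into cells, and rely on a convexity property of a mixed problem on
isosceles triangles, which is established separately for each type of energy.

Our first result requires no homogeneity or smoothness of $\Phi$, and no
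concavity of $F$.

\begin{theorem}\label{t:main}
Let $n\ge5$, let $D$ be a convex polygon with at most $n$ sides, and let $D^*$ be
a regular $n$-gon with $|D^*|=|D|$. For every Young function $\Phi$ and every
continuous nondecreasing $F$ with $F(0)=0$,
$$
\E_{\Phi,F}(D)\ge\E_{\Phi,F}(D^*).
$$
Assume in addition that $\Phi$ is strictly convex with $\Phi'(0)=0$, that
$F(t)-c_0t$ is nondecreasing near $0$ for some $c_0>0$, and that
$\E_{\Phi,F}(D)>-\infty$. Then the inequality is strict unless $D$ is congruent
to $D^*$.
\end{theorem}

This contains the global form of \cite[Theorem 1]{BBF1}, with its equality case.
With $F$ linear, it gives the polygonal Saint-Venant inequality for an arbitrary
isotropic constitutive law. Examples are Bingham flow, $\Phi(g)=g^2+\kappa g$, and
graphs of constant mean curvature, $\Phi(g)=\sqrt{1+g^2}-1$.

Our second result concerns individual functions, and controls each of their
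levels.

\begin{theorem}\label{t:PS}
Let $n$, $D$, $D^*$ be as in Theorem \ref{t:main}. Let
$u\in C(\overline D)\cap W^{1,1}_0(D)$ be nonnegative, with $\{u>t\}$ connected
for every $t>0$. Then there is a nonnegative $v\in W^{1,1}_0(D^*)$ such that
$$
|\{v>t\}|\ge|\{u>t\}|\qquad\text{and}\qquad
\int_{D^*}\Phi(|\nabla v|)\le\int_D\Phi(|\nabla u|)
$$
for every $t\ge0$ and every Young function $\Phi$.
\end{theorem}

The superlevel sets need not be convex. This matters, because solutions of
elliptic equations on convex domains may have nonconvex superlevel sets
\cite{HNS}. Two restrictions remain. We have not been able to remove the
connectedness assumption from Theorem \ref{t:PS}. Moreover our method needs $D$
to be convex, whereas the results of \cite{BBF2,Li,W1,W2} hold, for their
particular energies, for all simple polygons.

The proofs have three ingredients.
\begin{itemize}
\item We encode $u$ by finitely many functions on the circle, whose
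{\it reduced energy} does not exceed the energy of $u$ (Section \ref{s:A}). This is
a discrete hodograph transformation, in which the variables are the direction of
the gradient and the pressure. The description of level curves by support
functions is classical, see e.g.\ \cite{Lo}.
\item We construct a doubly stochastic operator which carries such data from $D$
to $D^*$ and lowers the reduced energy (Section \ref{s:B}). It depends only on
the normals of $D$, and this is why $\Phi$ and $F$ may be arbitrary.
\item We show that critical points of the reduced energy come from functions in
the plane (Section \ref{s:C}).
\end{itemize}
Theorem \ref{t:main} then follows by minimization. Theorem \ref{t:PS} follows by a
minimax argument in which $\Phi$ and $F$ vary, modelled on the use of Walras' law
in equilibrium theory \cite{De}. Section \ref{s:summary} contains these deductions,
and the intermediate results are proved in the later sections.

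\section{Summary of the proofs of Theorems \ref{t:main} and \ref{t:PS}}
\label{s:summary}

\subsection{The reduced energy}
Let $\SS=\R/2\pi\mathbb Z$, $\nu=(\cos\f,\sin\f)$ and
$\nu^\perp=(-\sin\f,\cos\f)$. On $H^1(\SS)$ set
$$
\A(h,k):=\frac12\int_{\SS}(hk-h'k')\,d\f,\qquad\A(h):=\A(h,h).
$$
The support function $h_D$ of $D$ satisfies $\A(h_D)=|D|$. We place $D^*$ with its
centre at $0$ and a vertex in the direction $\f=0$. Its support function $h^*$
then belongs to the space $\Hs$ of even, $\frac{2\pi}n$-periodic functions in
$H^1(\SS)$.

A Young function is {\it regular} if it is smooth, $\Phi'(0)=0$ and
$\inf\Phi''>0$. Fix regular Young functions $\Phi_1,\dots,\Phi_d$ and levels
$0<\theta_1<\dots<\theta_L$. For $\omega=(c,f)\in(0,\infty)^{d+L}$ let
$$
\Phi:=\sum_kc_k\Phi_k,\qquad F:=\sum_lf_l\,1_{[\theta_l,\infty)},\qquad
J_\omega(u):=\int\big(\Phi(|\nabla u|)-F(u)\big).
$$
The function $p(g):=g\Phi'(g)-\Phi(g)$ increases from $0$ to $\infty$. Let
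$\gamma$ be its inverse and $\sigma:=\Phi'\circ\gamma$. Then $\sigma'=1/\gamma$, so
$\sigma$ is strictly concave. Moreover $g\mapsto\sigma(q)g-q$ is the tangent to
$\Phi$ at $\gamma(q)$.

Fix $G\ge1$ and an integer $K\ge1$. Put $F_0=0$, $F_l=f_1+\dots+f_l$ for $l\le L$,
$F_{L+1}=F_L+p(G)$, and $\theta_{L+1}=\infty$. Divide each interval
$[F_l,F_{l+1}]$ into $K$ equal parts. This gives {\it pressures}
$0=P_0<P_1<\dots<P_m$, which are linear in $\omega$ with nonnegative
coefficients. Set $\Delta_i=P_i-P_{i-1}$, set $T_i=\theta_{l+1}$ if
$F_l<P_i\le F_{l+1}$, and let
$$
\sigma_i(t):=\sigma\big((P_i-F(t))_+\big),\qquad S_i(t):=\int_0^t\sigma_i,\qquad
N_i:=\frac{S_i-S_{i-1}}{\Delta_i},\qquad N_{m+1}:=0.
$$
The function $N_i$ is constant beyond $T_i$. With
$g_i(t):=\gamma((P_i-F(t))_+)$, we have
\begin{equation}\label{f:slopes}
g_{i-1}\le1/N_i'\le g_i\qquad\text{and}\qquad N_i'>N_{i+1}'\qquad
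\text{a.e. on }(0,T_i).
\end{equation}
Thus the equation $N_i(u)=\text{const}-x\cdot\nu$ describes a one-dimensional
profile along which $p(|\nabla u|)+F(u)$ stays between $P_{i-1}$ and $P_i$. Finally
let
$$
L_i(k):=\int_0^{T_i}\sigma_i(t)\big(k-N_i(t)+N_{i+1}(t)\big)_+\,dt .
$$
This function is convex, nondecreasing and $C^1$, and $L_i(0)=0$. The {\it reduced
energy} of $h=(h_1,\dots,h_m)\in H^1(\SS)^m$ is, with $h_{m+1}:=0$,
$$
I_\omega(h):=\sum_{i=1}^m\Big[\int_{\SS}L_i(h_i-h_{i+1})-\Delta_i\A(h_i)
+\Delta_i\int_{\SS}(h_i)_-^2\Big].
$$
It is $C^1$ in $(\omega,h)$, and homogeneous of degree one in $\omega$. The last term
serves only for coercivity.

\subsection{From functions to support functions}\label{s:A}
We call a continuous piecewise affine function $u$ on $\overline D$ {\it simple} if
it has a unique maximum point $x_0$, and $u$ is the second coordinate of a
homeomorphism from $\overline D\setminus\{x_0\}$ onto $\SS\times[0,\max u)$. We
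then translate $D$ so that $x_0=0$. Let $Z_i:=\{u\ge\min(T_i,\max u)\}$ and
\begin{equation}\label{f:hi}
h_i(\f):=\max_\Sigma\ \min_{x\in\Sigma}\big(x\cdot\nu+N_i(u(x))\big),
\end{equation}
where $\Sigma$ ranges over the paths in $\overline D$ from $Z_i$ to $\partial D$.
We prove (see Section \ref{s:proofA}):

\begin{theorem}\label{t:A}
If $u$ is simple, then $h_D\ge h_1\ge\dots\ge h_m\ge0$, the map
$\omega\mapsto h\in H^1(\SS)^m$ is continuous, and $I_\omega(h)\le J_\omega(u)$.
\end{theorem}

The next two lemmas, proved in Section \ref{s:lemmas}, reduce our problems to simple
functions. The second one adapts a theorem of Cabr\'e and Chanillo \cite{CC}.

\begin{lemma}\label{l:approx}
Let $u$ be as in Theorem \ref{t:PS}, let $\e>0$, and let $\Psi_1,\dots,\Psi_d$ be
Young functions. Assume that either $u$ or all the $\Psi_k$ are Lipschitz. Then
there is a simple $\tilde u\ge u-\e$ with
$\int\Psi_k(|\nabla\tilde u|)\le\int\Psi_k(|\nabla u|)+\e$ for every $k$.
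\end{lemma}

\begin{lemma}\label{l:CC}
Let $\Omega\subset\R^2$ be bounded, smooth and convex, with positive curvature. Let
$\xi\mapsto\Psi(|\xi|)$ be smooth and uniformly convex, with bounded Hessian. Let
$U:\R\to\R$ be smooth and bounded together with its derivatives, with $U'>0$. Then
every minimizer of $\int_\Omega(\Psi(|\nabla u|)-U(u))$ in $H^1_0(\Omega)$ is
positive, smooth on $\overline\Omega$, and has connected superlevel sets.
\end{lemma}

\subsection{Averaging towards the regular polygon}\label{s:B}
We prove (see Section \ref{s:proofB}):

\begin{theorem}\label{t:B}
There is a bounded linear operator $\M:H^1(\SS)\to\Hs$ such that:
\begin{itemize}
\item[(i)] $\M$ preserves nonnegativity, constants and integrals;
\item[(ii)] $\M h_D=\dfrac{\Per D}{\Per D^*}\,h^*$;
\item[(iii)] $\A(\min\{\M h,h^*\})\ge\A(h)$ whenever $0\le h\le h_D$.
\end{itemize}
\end{theorem}

For a simple $u$, and $h_i$ as in \eqref{f:hi}, put
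$h_i^\sharp:=\min\{\M h_i,h^*\}$ and $d_i:=(\M h_i-h^*)_+$. Then
$\M(h_i-h_{i+1})$ is the sum of the nonnegative functions
$h_i^\sharp-h_{i+1}^\sharp$ and $d_i-d_{i+1}$. By (i) and Jensen's inequality,
$\int L_i(\M k)\le\int L_i(k)$. Since $L_i$ is superadditive on $[0,\infty)$,
Theorem \ref{t:A} and (iii) give
\begin{equation}\label{f:key}
I_\omega(h^\sharp)\le J_\omega(u)-\sum_{i=1}^m\int_{\SS}L_i(d_i-d_{i+1})
\le J_\omega(u).
\end{equation}

\subsection{From critical points to functions}\label{s:C}
Let $H\in\Hs$ be the smooth support function of a convex body $D_H\supset D^*$. We
can take $D_H$ as close to $D^*$ as we wish. The closed convex set
$$
\K:=\{h\in(\Hs)^m:\ h_i\le H\text{ for every }i\}
$$
contains $h^\sharp$. On $\K$ the functional $I_\omega$ is coercive and weakly lower
semicontinuous. We call $h\in\K$ {\it critical} if
$dI_\omega(h)[k-h]\ge0$ for every $k\in\K$. We write $\Psi^G$ for the function equal
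to $\Psi$ on $[0,G]$, and to its tangent at $G$ on $[G,\infty)$. We prove (see
Section \ref{s:proofC}):

\begin{theorem}\label{t:C}
Let $Q\subset(0,\infty)^{d+L}$ be compact and let $\eta>0$. Let $G$ be large enough,
and then $K$ large enough depending on $G$. The critical points of the functionals
$I_\omega$, $\omega\in Q$, form a bounded set. For each of them there is a
nonnegative $v\in W^{1,1}(\R^2)$, vanishing outside $D_H$, such that for all $k,l$
\begin{align*}
\partial_{c_k}I_\omega(h)&\ge\int\Phi_k^G(|\nabla v|)-\eta\,(1+\|\nabla v\|_1),\\
\partial_{f_l}I_\omega(h)&\ge-|\{v\ge\theta_l\}|-\eta\,(1+\|\nabla v\|_1).
\end{align*}
\end{theorem}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:PS}]
\underline{Step 1.} Let $u$ be simple, fix the $\Phi_k$, the $\theta_l$ and $H$, and
let $0<\e<1$. We claim that, for all large $G$, there is $v\ge0$ vanishing outside
$D_H$ with
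\begin{equation}\label{f:finite}
\int\Phi_k^G(|\nabla v|)\le\int\Phi_k(|\nabla u|)+C\e,\qquad
|\{v\ge\theta_l\}|\ge|\{u\ge\theta_l\}|-C\e,
\end{equation}
where $C$ is independent of $\e$ and $G$.

Apply Theorem \ref{t:C} with $Q=[\e/2,2]^{d+L}$ and a small $\eta\le\e$. There is
$C_1>0$ such that, for $\omega\in Q$, the difference $I_\omega(h)-J_\omega(u)$ is at
least $-C_1$ on $\K$, and at most $C_1$ at critical points. Take a convex $C^1$
function $b\ge0$ which vanishes on $[\e,1]$ and exceeds $2C_1$ at $\e/2$ and at $2$.
Set
$$
\LL(\omega,h):=I_\omega(h)-J_\omega(u)-\sum_jb(\omega_j)\qquad\text{on }Q\times\K .
$$
By Theorem \ref{t:A} and \eqref{f:key}, the map
$\zeta_0(\omega):=(\omega,h^\sharp)$ is continuous, $\LL\circ\zeta_0\le0$ on $Q$,
and $\LL\circ\zeta_0<-2C_1$ on $\partial Q$. Let
$\ell:=\inf_\zeta\max_Q\LL\circ\zeta$, where $\zeta:Q\to Q\times\K$ is continuous
and agrees with $\zeta_0$ on $\partial Q$. By Brouwer's theorem, the first component
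of $\zeta$ takes the value $(1,\dots,1)$. Hence $-C_1\le\ell\le0$.

We use the minimax principle on closed convex sets (see \cite[Section II.11]{St} and
\cite{Sz}): for a $C^1$ functional with the Palais--Smale property, such a minimax
level, if it exceeds the maximum of the boundary data, is the value at a solution of
the associated variational inequality. The Palais--Smale property holds here,
because $\LL$ is coercive and is the sum of $\frac12\sum\Delta_i\|h_i\|_{H^1}^2$ and
a functional with compact derivative. We obtain $(\omega,h)$ with
$\LL(\omega,h)=\ell$ and $h$ critical for $I_\omega$. By the choice of $b$, we have
$\omega\notin\partial Q$. Therefore
$$
e_j:=\partial_{\omega_j}\big(I_\omega(h)-J_\omega(u)\big)=b'(\omega_j).
$$
By homogeneity, $\sum_j(\omega_je_j-b(\omega_j))=\ell\le0$. By convexity of $b$, we
have $\omega_je_j-b(\omega_j)\ge(e_j)_+-\e(e_j)_-$. Thus
$$
\sum_j(e_j)_+\le\e\sum_j(e_j)_- .
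$$
Theorem \ref{t:C} gives $(e_j)_-\le C+\eta(1+\|\nabla v\|_1)$. Using that theorem
once more, we get \eqref{f:finite} up to an additional error
$C\eta(1+\|\nabla v\|_1)$. Since $g\le C(1+\Phi_1^G(g))$ uniformly for $G\ge1$, this
bounds $\|\nabla v\|_1$ when $\eta$ is small, and \eqref{f:finite} follows.

\smallskip
\underline{Step 2.} Let $u$ be as in the statement. Enumerate the rationals
$r\ge0$ and $\theta>0$, and keep the first $j$ of each. Apply Lemma \ref{l:approx}
to the functions $(g-r)_+$, obtaining $\tilde u$. Approximate each $(g-r)_+$ on
$[0,\|\nabla\tilde u\|_\infty]$ by a regular Young function which majorizes it
everywhere up to a small constant. By Step 1 there is $v_j\ge0$, supported within
distance $1/j$ of $D^*$, such that for these $r$ and $\theta$
$$
\int(|\nabla v_j|-r)_+\le\int(|\nabla u|-r)_++\frac1j,\qquad
|\{v_j\ge\theta\}|\ge\Big|\Big\{u>\theta+\frac1j\Big\}\Big|-\frac1j .
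$$
The gradients are equi-integrable. Hence a subsequence converges, weakly in
$W^{1,1}$ and a.e., to some $v\in W^{1,1}_0(D^*)$. In the limit,
$\int(|\nabla v|-r)_+\le\int(|\nabla u|-r)_+$ for all $r\ge0$, and
$|\{v\ge\theta\}|\ge|\{u>\theta\}|$ for rational $\theta>0$. To conclude, let
$\theta\downarrow t$, and write a Young function as $\int(g-r)_+\,d\mu(r)$ with
$\mu\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\underline{Step 1} (The inequality). Here $\Phi$ and $F$ are those of the statement.
It suffices to consider competitors $u_0$ with compact support in $D$. Fix one, let
$M>1+\max u_0$, and put $\overline F(t):=F(\min\{t_+,M\})$. Choose $\Omega_k$,
$\Psi_k$, $U_k$ as in Lemma \ref{l:CC}, such that $\Omega_k\uparrow D$, the $\Psi_k$
are regular Young functions converging to $\Phi$ locally uniformly, and
$U_k\to\overline F$ uniformly. Apply Lemma \ref{l:approx} with $\e=1/k$ to the
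corresponding minimizers. This gives simple functions $u_k$ with
$$
\int\big(\Psi_k(|\nabla u_k|)-\overline F(u_k)\big)\le
E_0+o(1),\qquad E_0:=\int\big(\Phi(|\nabla u_0|)-F(u_0)\big).
$$
Form the reduced energy with the single Young function $\Psi_k$, and with a step
function within $1/k$ of $\overline F$. Its minimum on $\K$ is a critical point, and
the minimal value is bounded by \eqref{f:key}. Apply Theorem \ref{t:C} with $\eta$
small and $G=G_k\to\infty$, and use $I_\omega=\sum\omega_j\partial_{\omega_j}I_\omega$.
Since $\Psi_k^{G_k}(g)\ge g/C-C$, we obtain $v_k\ge0$, bounded in $W^{1,1}$ and
supported within distance $1/k$ of $D^*$, such that
\begin{equation}\label{f:vk}
\int\big(\Psi_k^{G_k}(|\nabla v_k|)-\overline F(v_k)\big)\le E_0-\Theta_k+o(1).
\end{equation}
Here $\Theta_k\ge0$ is the sum in \eqref{f:key}.

Truncate $v_k$ at $M$ and mollify at scale $\rho$. The first term in \eqref{f:vk}
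does not increase, the function changes by $O(\rho)$ in $L^1$, and its gradient is
now bounded by $C/\rho$. So $\Psi_k^{G_k}$ may be replaced by $\Phi$, with an error
$o(1)$. A rescaling $v(\lambda x)/\lambda$ with $\lambda=1+O(\rho)$ makes the
function admissible in $D^*$. Letting $k\to\infty$ and then $\rho\to0$, we get
$$
\E_{\Phi,F}(D^*)\le E_0-\liminf_k\Theta_k .
$$

\underline{Step 2} (Strictness). Assume the additional hypotheses, and that $D$ is
not congruent to $D^*$. We bound $\liminf\Theta_k$ from below, independently of
$u_0$. By the polygonal isoperimetric inequality, $\Per D>\Per D^*$. Hence
$\M h_D\ge h^*+2\mu$ for some $\mu>0$. Fix a small $r>0$ such that every vertex of
$D$ is within distance $\mu$ of $D_r:=\{x\in D:{\rm dist}(x,\partial D)>2r\}$.

We may assume that $U_k'\ge c_0/2$ on a fixed interval $[0,\bar t\,]$. On discs of
radius $r$, compare the minimizers with the radial Dirichlet solution with source
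$c_0/2$. Its maximum is $\int_0^r(\Psi_k')^{-1}(c_0s/4)\,ds$. This is less than
$\bar t$ if $r$ is small, and it is bounded away from $0$ because $\Phi'(0)=0$. So
$u_k\ge\delta>0$ on $D_r$ for large $k$.

Let $p_k,\gamma_k$ be associated with $\Psi_k$. We have
$p_k(g)\ge\Psi_k(g)-2\Psi_k(g/2)$. By strict convexity of $\Phi$, there is therefore
$q>0$ with $\gamma_k(q)\le\delta/(2\diam D)$ for large $k$. Taking $K$ large, choose
$j$ with $q/2\le P_{j-1}<P_j\le q$. By \eqref{f:slopes}, $N_j(t)\ge2\diam D$ for
$\delta\le t\le T_j$. Given $\f$, join $0$ to $D_r$ inside $\{u_k\ge\delta\}$, and
continue along a segment of length at most $\mu$ to a vertex at which
$x\cdot\nu=h_D(\f)$. The part of this path after its last exit from $Z_j$ shows that
$h_j\ge h_D-\mu$. Hence $d_j\ge\mu$, and
$$
\Theta_k\ge\sum_{i\ge j}\int_{\SS}L_i(d_i-d_{i+1})\ge
2\pi\int_0^{T_j}\sigma_j\,(\mu-N_j)_+\,dt .
$$
On a fixed interval $[0,t']$ the step function is at most $q/4$. There we have
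$\sigma_j\ge\inf_{g>0}(\Psi_k(g)+q/4)/g$ and $1/N_j'\ge\gamma_k(q/4)$. Both bounds
stay away from $0$ as $k\to\infty$, by amounts depending only on $\Phi$ and $q$.
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:proofA}

Cut $\overline D$ into convex cells on which $u$ is affine and does not cross any
level $\theta_l$. Every $N_i(u)$ is affine on each cell. So \eqref{f:hi} is a
max--min of finitely many functions $x\cdot\nu+N_i(u(x))$, with $x$ a vertex, and the
continuity in $H^1$ follows. The endpoint of a path gives $h_1\le h_D$. Restricting a
path to the part after its last exit from $Z_i$ gives $h_i\ge h_{i+1}$. With
$Z_{m+1}:=\{0\}$, formula \eqref{f:hi} gives $h_{m+1}=0$. It remains to compare the
energies.

\medskip
\underline{Step 1} (Counting components). For $0<t<\max u$, let $E=\{u\ge t\}$ and
$\Gamma=\partial E$. For $T_j>t$, and for $j=m+1$, let $b_j(t,\f,a)$ be the number
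of components of
$$
O_j:=\{x\in E:\ x\cdot\nu+N_j(u(x))-N_j(t)>a\}
$$
which meet $\Gamma$ and do not meet $Z_j$. Put $a_j:=h_j(\f)-N_j(t)$. We claim that
\begin{equation}\label{f:count}
(a_j-a_{j+1})_+\le\int_\R(b_{j+1}-b_j)\,da .
\end{equation}
The sets $O_j$ and $O_{j+1}$ have the same trace on $\Gamma$. By \eqref{f:slopes}, a
path in $O_{j+1}$ starting on $\Gamma$ stays in $O_j$ up to and including its first
point in $Z_j$. So each component counted by $b_j$ contains one counted by
$b_{j+1}$, and $b_j\le b_{j+1}$.

Suppose that $b_j=b_{j+1}$. Then points of $\Gamma$ in the same counted component of
$O_j$ are still joined in $O_{j+1}$. All other points of $\Gamma\cap O_j$ are joined
to $Z_{j+1}$ in $O_{j+1}$. Suppose also that $a<a_j$, and take an optimal path for
$h_j$. Its parts outside $E$ satisfy $x\cdot\nu+N_{j+1}(u)-N_{j+1}(t)>a$, again by
\eqref{f:slopes}. Its parts inside $E$ can be rerouted in $O_{j+1}$, so as to start
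from $Z_{j+1}$. Thus $a<a_{j+1}$, and \eqref{f:count} follows.

Now $b_{m+1}$ counts the components of $E\cap\{x\cdot\nu>a\}$ which miss the origin.
Since $E$ is a topological disc, $b_{m+1}(t,\f,a)+b_{m+1}(t,\f+\pi,-a)$ is a.e.\ the
number of chords of $E$ on the line $x\cdot\nu=a$. Crofton's formula gives
$\iint b_{m+1}\,da\,d\f=\Per E$. Hence, for $t<\min(T_i,\max u)$,
\begin{equation}\label{f:crofton}
\sum_{j\ge i}\int_{\SS}(a_j-a_{j+1})_+\,d\f\le\Per\{u\ge t\}-\iint b_i\,da\,d\f .
\end{equation}
For $\max u\le t<T_i$ the left-hand side vanishes, by \eqref{f:slopes} and
\eqref{f:hi}.

\medskip
\underline{Step 2} (An area inequality). Fix $i$. Put $w=N_i(u)$, $W=\max w$ and
$Z=Z_i$. Use $s=N_i(t)$ as the level variable, and write $b=b_i$. We claim that
\begin{equation}\label{f:area}
|D|-\A(h_i)\le\int_0^W\!\!\iint b\,da\,d\f\,ds+\int_{D\setminus Z}(1-|\nabla w|)_+ .
\end{equation}

Intersect the cells with $E=\{w\ge s\}$, and call {\it nodes} the vertices $x_k$ of
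the resulting complex. Set
$$
z_k(s,\f):=x_k\cdot\nu+w(x_k)-s,\qquad V_k:=-\partial_sz_k .
$$
The number $b$ can be read on the graph induced by the set of nodes
$S=\{k:z_k>a\}$. We write $b(S)$ for the same count on the graph induced by an
arbitrary set $S$ of nodes. For generic $\f$, let $\epsilon_k$ be the jump of $b$ as
$a$ decreases through $z_k$. Then $\int b\,da=\sum\epsilon_kz_k$. Define
$$
\G(s):=\frac12\int_{\SS}\sum_k\epsilon_k\,(z_k^2-z_k'^2)\,d\f ,
$$
where primes denote derivatives in $\f$.

Since $u$ is simple, $E$ moves by an isotopy as $s$ varies, and shrinks to $Z$ as
$s\to W$. Hence $b(s,\f,a)$ is locally constant in $s$ as long as $a$ is not a node
value. By dominated convergence, $\G$ is continuous on $[0,W]$, with $\G(W)=0$. At
$s=0$, the convexity of $D$ makes $\Gamma\cap\{x\cdot\nu>a\}$ connected. So
$b=1_{\{h_i\le a<h_D\}}$ there, and $\G(0)=|D|-\A(h_i)$. By the coarea formula,
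\eqref{f:area} follows if, for all but finitely many $s$,
\begin{equation}\label{f:Gprime}
-\frac{d\G}{ds}-\iint b\,da\,d\f\le\int_\Gamma\Big(\frac1{|\nabla w|}-1\Big)_+ .
\end{equation}

Outside a finite set of values of $s$, the curve $\Gamma$ contains no vertex of the
original cells, and the angles at which some $z_k$ coincide are smooth functions
$\f_0(s)$, each with a fixed pattern of coincidences. Nodes off $\Gamma$ have
$V_k=1$, and nodes on $\Gamma$ have $z_k''+z_k=0$. Thus $(V_k-1)(z_k''+z_k)=0$ for
all $k$. After integration by parts, the left-hand side of \eqref{f:Gprime} becomes
the sum over the angles $\f_0$ of
$$
\sum_k[\epsilon_k]\Big(z_k'(V_k-1)+\frac\kappa2z_k'^2\Big),\qquad
\kappa:=-\frac{d\f_0}{ds},
$$
where $[\epsilon_k]$ is the jump at $\f_0$. In each group of coinciding nodes,
$V_k+\kappa z_k'$ is independent of $k$. Decompose the change of order of the group
into adjacent transpositions, using each pair at most once. Suppose that $p$
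overtakes $q$, and that $S$ is the set of nodes above both. Then $\epsilon_q$
increases, and $\epsilon_p$ decreases, by
$$
\delta_{pq}:=b(S\cup\{p,q\})-b(S\cup\{p\})-b(S\cup\{q\})+b(S).
$$
So this transposition contributes
\begin{equation}\label{f:kink}
-\delta_{pq}\,|z_p'-z_q'|\,\Big(\frac{V_p+V_q}2-1\Big).
\end{equation}

A node $p\in\Gamma$ has two neighbours on $\Gamma$ and one neighbour $\hat p$ off
$\Gamma$. The difference $z_{\hat p}-z_p$ has the sign of $1-V_p$.
\begin{itemize}
\item If $V_p<1$, then $\hat p\in S$. Since the cells are convex, each neighbour of
$p$ which belongs to $S$ is already joined to $\hat p$ in $S$, and the same holds for
$S\cup\{q\}$. So adding $p$ raises $b$ by $1$ if the component of $\hat p$ meets
neither $\Gamma$ nor $Z$, and leaves $b$ unchanged otherwise. Hence
$\delta_{pq}\le0$.
\item If $V_p>1$, then $\hat p\notin S\cup\{q\}$. Adding $p$ changes $b$ by $1$ if
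none of its neighbours is present. It changes $b$ by $-1$ if two are present, in
distinct components which do not both meet $Z$. Otherwise it leaves $b$ unchanged.
Hence $\delta_{pq}\ge0$ if $q$ is not a neighbour of $p$, and $\delta_{pq}\ge-1$ if
it is.
\end{itemize}
If $p,q$ are neighbours on $\Gamma$ and $z_p=z_q$, then $\nu$ is normal to the edge
$[x_p,x_q]$. In that case $|z_p'-z_q'|=|x_p-x_q|$ and $V_p=V_q=\pm1/|\nabla w|$, with
the plus sign for the outer normal. Consequently \eqref{f:kink} is nonpositive,
except at most once for each edge of $\Gamma$, when it is at most
$|x_p-x_q|(1/|\nabla w|-1)_+$. This proves \eqref{f:Gprime}.

\medskip
\underline{Step 3} (Summation). We have $\sigma_j=\sum_{i\le j}\Delta_iN_i'$. Hence
$$
I_\omega(h)=\sum_i\Delta_i\Big[\int_0^{T_i}N_i'\sum_{j\ge i}
\int_{\SS}(a_j-a_{j+1})_+\,d\f\,dt-\A(h_i)\Big].
$$
By \eqref{f:crofton}, \eqref{f:area} and the coarea formula, the bracket is at most
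$$
\int_D\big(N_i'(u)|\nabla u|-1\big)_+-|\{u\ge T_i\}| .
$$
Now $\sum_{T_i\le t}\Delta_i=F(t)$, and by \eqref{f:slopes}
$$
\sum_i\Delta_i\big(N_i'(t)g-1\big)_+
=\max_{P_j\ge F(t)}\big(\sigma_j(t)g-P_j+F(t)\big)\le\Phi(g).
$$
Therefore $I_\omega(h)\le J_\omega(u)$. \qed

\section{Proof of Theorem \ref{t:B}}\label{s:proofB}

Choose $n$ distinct angles, called {\it knots}, which include the outer normals of
$D$. They cut $\SS$ into arcs of lengths $2\alpha_j<\pi$. Write $\langle\cdot\rangle$
for the average over $j$, so that $\langle\alpha_j\rangle=\alpha:=\pi/n$. A {\it
spline} is a continuous solution of $h''+h=0$ between the knots; $h_D$ is one.

Splines are $\A$-orthogonal to the functions vanishing at the knots, and on the
latter $\A$ is negative definite. By Wirtinger's inequality $\A\le0$ on a
hyperplane, which gives Minkowski's inequality
\begin{equation}\label{f:mink}
\A(h,k)^2\ge\A(h)\A(k)\qquad\text{whenever }\A(k)>0 .
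\end{equation}
We identify $\Hs$ with $H^1(0,\alpha)$, so that $\A(g)=n\int_0^\alpha(g^2-g'^2)$ and
$h^*$ is a multiple of the cosine. The operator will be $\M=\M_2\M_1$.

\medskip
\underline{Step 1} (Averaging the arcs). For $\lambda\in[0,1]$ set
$$
\psi_j:=\arcsin(\lambda\sin\alpha_j),\qquad\xi:=\langle\psi_j\rangle\in[0,\alpha].
$$
Dots denote derivatives in $\lambda$, and primes derivatives in $\xi$. Let $h_{(j)}$
be the even part of $h$ about the midpoint of the $j$-th arc, as a function on
$[0,\alpha_j]$. Define
$$
\M_1h(\xi):=\frac{\langle\dot\psi_j\,h_{(j)}(\psi_j)\rangle}{\dot\xi},\qquad
a(\xi):=\frac{\dot\xi^3}{\langle\dot\psi_j^3\rangle}\le1,\qquad
\A_a(g):=n\int_0^\alpha(g^2-a\,g'^2).
$$
Clearly $\M_1$ satisfies (i). Let $\chi:=1/\dot\xi$. From
$\ddot\psi_j=\lambda\dot\psi_j^3$ we get $a\chi'=-\lambda$ and $(a\chi')'+\chi=0$.
Hence
\begin{equation}\label{f:chi}
\A_a(\chi,g)=n\,g(\alpha),\qquad
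\A_a(\chi z)=-n\int_0^1\frac{\dot z^2}{\langle\dot\psi_j^3\rangle}\,d\lambda
\quad\text{if }z|_{\lambda=1}=0 .
\end{equation}
In particular $\A_a(g)\le0$ if $g(\alpha)=0$. The same holds if $\int g=0$, since
then $\A_a(g)\le\A_a(g-g(\alpha))$.

Write $h=y+r$, where $y$ is a spline and $r$ vanishes at the knots. We claim that
\begin{equation}\label{f:M1}
\A_a(\M_1y)\ge\A(y),\qquad\A_a(\M_1r)\ge\A(r).
\end{equation}
Each $y_{(j)}$ is a multiple of the cosine, and
$\dot\psi_j\cos\psi_j=\sin\alpha_j$. So $\M_1y=\frac{1}{2n}(\int_{\SS}y)\chi$. With
$T:=\sum\tan\alpha_j$ we have $\chi(\alpha)=n/T$, and \eqref{f:chi} gives
$\A_a(\M_1y)=(\int y)^2/4T$. The spline $y_1$ equal to $1$ at all knots has
$\A(y_1)=T$ and $\A(y,y_1)=\A(y,1)=\frac12\int y$. Thus the first inequality, which
is that of Lhuilier, follows from \eqref{f:mink}.

For the second, write $r_{(j)}(\psi_j)=z_j(\lambda)\cos\psi_j$. Then
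$\M_1r=\chi\langle z_j\sin\alpha_j\rangle$. Discarding the odd parts and using the
Cauchy--Schwarz inequality, we get
$$
-\A(r)\ge n\int_0^1\Big\langle\frac{\dot z_j^2\sin^2\alpha_j}{\dot\psi_j^3}\Big\rangle
d\lambda\ge n\int_0^1\frac{\langle\dot z_j\sin\alpha_j\rangle^2}
{\langle\dot\psi_j^3\rangle}\,d\lambda=-\A_a(\M_1r).
$$
By \eqref{f:chi}, the functions $\M_1y$ and $\M_1r$ are $\A_a$-orthogonal. So
\eqref{f:M1} gives $\A_a(\M_1h)\ge\A(h)$.

\medskip
\underline{Step 2} (An estimate for $a$). We show that
\begin{equation}\label{f:a}
0\le-a'(\xi)\tan(\alpha-\xi)\le1-a(\xi)\qquad\text{for }0<\xi<\alpha .
\end{equation}
If the $\alpha_j$ are all equal, then $a\equiv1$. Otherwise set
$$
\mu:=\langle\tan\psi_j\rangle,\qquad X_j:=\frac{\tan\psi_j}\mu,\qquad
X:=\max_jX_j,\qquad\kappa:=\langle X_j^3\rangle=\frac1a>1 .
$$
Since $\lambda\dot\psi_j=\tan\psi_j$, differentiation gives
$$
\frac{-a'}{1-a}=3\mu Y,\qquad
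Y:=\frac{\langle X_j^5\rangle-\kappa^2}{\kappa(\kappa-1)} .
$$
By the Cauchy--Schwarz inequality $Y\ge0$. We must show that
$3\mu Y\tan(\alpha-\xi)\le1$. From the identities
$$
\kappa-1=\langle(X_j-1)^2(X_j+2)\rangle,\qquad
\langle X_j^5\rangle-\kappa^2=\langle X_j(X_j^2-1)^2\rangle-(\kappa-1)^2,
$$
and $x(x+1)^2/(x+2)=x^2+x/(x+2)$, we deduce
\begin{equation}\label{f:Y}
Y+1\le\frac1\kappa\Big(X^2+\frac X{X+2}+1\Big).
\end{equation}

{\it Case $\kappa\ge3$.} Here \eqref{f:Y} gives $3Y\le X^2$. Write
$\lambda=\cos\beta$ with $0<\beta<\pi/2$, so that $\mu X\le\cot\beta$. The function
$\sqrt{1-\lambda^2}\,\dot\psi_j$ is nonincreasing in $\lambda$. Integrating from
$\lambda$ to $1$ gives $\alpha_j-\psi_j\le\beta\tan\beta\tan\psi_j$. Hence
$\alpha-\xi\le\beta\mu\tan\beta$. Since $\mu\tan\beta\le1$, the convexity of the
tangent yields
$$
\tan(\alpha-\xi)\le\mu\tan^2\beta\le\frac1{\mu X^2},
$$
as required.

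{\it Case $\kappa<3$.} Jensen's inequality, with weights proportional to
$\tan\psi_j$, gives
$$
\xi=\int_0^1\Big\langle\frac{\tan\psi_j}{1+x^2\tan^2\psi_j}\Big\rangle dx
\ge\int_0^1\frac{\mu\,dx}{1+\kappa\mu^2x^2}\ge\frac{\arctan(\sqrt3\mu)}{\sqrt3}.
$$
Since $n\ge5$, we have $\sqrt3\,\alpha<\pi/2$. Also
$\tan^2(\sqrt3\pi/10)=0.366\ldots<3/8$. Therefore
$$
3\mu\tan(\alpha-\xi)\le\tan(\sqrt3\,\xi)\tan\big(\sqrt3(\alpha-\xi)\big)
\le\tan^2\frac{\sqrt3\pi}{2n}\le\frac38\cdot\frac{25}{n^2}.
$$
Next, $n\kappa\ge5+(X-1)^2(X+2)\ge\frac32(X^2+\frac X3+1)$. Indeed, the last
inequality reads $2X^3-3X^2-7X+11\ge0$. On $[1,\infty)$ this cubic is smallest at
$(3+\sqrt{51})/6$, where it exceeds $1/4$. By \eqref{f:Y}, $Y\le(2n-3)/3$. Hence
$$
3\mu Y\tan(\alpha-\xi)\le\frac{25(2n-3)}{8n^2}\le\frac78 .
$$

\underline{Step 3} (Restoring the area form). Since $1$ is not a Neumann eigenvalue
of $(0,\alpha)$, we can define $\M_2:\Hs\to\Hs$ by
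$$
\A(\M_2g,k)=\A_a(g,k)\qquad\forall k\in\Hs .
$$
This operator preserves constants and integrals. Test the definition with the Green
function $k(x)=\cos(\min\{x,\xi\})\cos(\alpha-\max\{x,\xi\})/\sin\alpha$, and
integrate by parts:
\begin{align*}
\M_2g(\xi)=a(\xi)g(\xi)
&+\frac{\cos(\alpha-\xi)}{\sin\alpha}\int_0^\xi\big((1-a(x))\sin x\big)'g(x)\,dx\\
&-\frac{\cos\xi}{\sin\alpha}\int_\xi^\alpha\big((1-a(x))\sin(\alpha-x)\big)'g(x)\,dx .
\end{align*}
By \eqref{f:a}, $\M_2$ preserves nonnegativity. So $\M=\M_2\M_1$ satisfies (i). By
\eqref{f:chi}, $\M_2\chi=\cos\xi/\sin\alpha$. Hence $\M h_D$ is a multiple of $h^*$,
and comparing integrals gives (ii).

If $\A(\bar g)=\A_a(g,\bar g)$, then
\begin{equation}\label{f:dual}
\A(\bar g)-\A_a(g)=-\A_a(g-\bar g)+n\int_0^\alpha(1-a)\bar g'^2 .
\end{equation}
Apply this to $g=\M_1h$ and $\bar g=\M h$, whose difference has integral zero. With
Step 1, it gives $\A(\M h)\ge\A(h)$. Next write $\M h=\tau h^*+\bar r$, with
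$\tau\in\R$ and $\bar r(\alpha)=0$. Then $\A(\bar r,k)=\A_a(\M_1r,k)$ whenever
$k(\alpha)=0$. So \eqref{f:dual} and \eqref{f:M1} also give $\A(\bar r)\ge\A(r)$.

\medskip
\underline{Step 4} (Truncation). Let $0\le h\le h_D$ and
$h^\sharp=\min\{\M h,h^*\}$.

If $\tau\le1$, then $z:=(\M h-h^*)_+$ vanishes at $\alpha$, so
$\A(\M h,z)=\A(z)\le0$. Hence $\A(h^\sharp)=\A(\M h)-\A(z)\ge\A(h)$.

If $\tau>1$, then $z:=(h^*-\M h)_+$ vanishes at $\alpha$, so
$\A(z)=-\A(z,\bar r)$. The Cauchy--Schwarz inequality for $-\A$ gives
$\A(z)\ge\A(\bar r)\ge\A(r)$. On the other hand, $2\A(y,h_D)$ is the sum of the values
of $h$ at the normals of $D$, weighted by the side lengths. So
$0\le\A(y,h_D)\le|D|$, and \eqref{f:mink} gives $\A(y)\le|D|$. Since $|D^*|=|D|$,
$$
\A(h^\sharp)=|D^*|+\A(z)\ge\A(y)+\A(r)=\A(h).
$$
This proves (iii). \qed

\section{Proof of Theorem \ref{t:C}}\label{s:proofC}

We shall use the following fact.
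\begin{itemize}
\item[$(*)$] A function with $y''+y\ge0$ cannot be positive on an arc shorter than
$\pi$ and vanish at both of its ends.
\end{itemize}
Note that the components of a proper, open, $\frac{2\pi}n$-periodic subset of $\SS$
are arcs shorter than $\pi$.

\medskip
\underline{Step 1} (The Euler--Lagrange system). Let $h$ be critical. Put
$k_i=h_i-h_{i+1}$ and $Y_i=N_i-N_{i+1}$. Set $t_0=0$, and define
$t_i(\f)\in[0,T_i]$ by
$$
Y_i(t_i)=\min\{(k_i)_+,Y_i(T_i)\},
$$
so that $L_i'(k_i)=S_i(t_i)$. By averaging, the variational inequality extends to
nonsymmetric variations. Thus each $h_i$ solves a one-dimensional obstacle problem
with a smooth obstacle and a bounded right-hand side. Hence $h_i\in W^{2,\infty}$ and
$$
\Delta_i(h_i''+|h_i|)=S_i(t_i)-S_{i-1}(t_{i-1})+\lambda_i,\qquad
\lambda_i\ge0,\qquad\lambda_i=0\text{ on }\{h_i<H\}.
$$
Multiply by $(h_i)_-$, integrate and sum over $i$. Since $(h_{i+1})_-\ge(h_i)_-$
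where $t_i>0$, we get $h_i\ge0$. So $0\le h_i\le H$ and $h_i''\ge-C$, and the
critical points form a bounded set.

On $\{k_i<0\}$ we have $h_i''+h_i\le0\le h_{i+1}''+h_{i+1}$. By $(*)$, this set is
empty or the whole circle. In the latter case integration gives $h_i=0$, and then
the system gives $h_{i-1}=\dots=h_1=0$. If $h=0$, we take $v=0$. Otherwise let
$i_0+1$ be the first index with $h_i\not\equiv0$. From now on $i>i_0$, so that
$k_i\ge0$. Note that $t_{i_0}=0$, and that $h_{i_0+1}$ is the support function of a
convex body $\Omega\subset D_H$.

Set $R_i(t,\f):=h_i''+h_i-N_i(t)$ and $R_{m+1}:=0$. The system reads
\begin{equation}\label{f:R}
\Delta_iR_i(t)=\big[S_i(t_i)-S_i(t)\big]+\big[S_{i-1}(t)-S_{i-1}(t_{i-1})\big]
+\lambda_i ,
\end{equation}
and $\lambda_i=0$ where $t_{i-1}>0$. So, for $t$ between $t_{i-1}$ and $t_i$, each of
the three terms vanishes or has the sign of $t_i-t_{i-1}$.

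\medskip
\underline{Step 2} (A surface over $\Omega$). Let
$X_i(t,\f):=(h_i-N_i(t))\nu+h_i'\nu^\perp$. Define Lipschitz maps $(x,t)$ of
$(\f,s)\in\SS\times[0,1]$ by
\begin{align*}
A_i:&\quad t=(1-s)t_{i-1}+s\,t_i, & x&=X_i(t,\f),\\
B_i:&\quad t=t_i, & x&=(1-s)X_i(t_i,\f)+sX_{i+1}(t_i,\f).
\end{align*}
Glued in the order $A_{i_0+1},B_{i_0+1},\dots,A_m,B_m$, they form a cylinder. It
starts on $\partial\Omega\times\{0\}$ and ends on the line $x=0$. So the number of
preimages of a point under $x$, counted with the sign of
$\det:=\det(\partial_\f x,\partial_sx)$, equals $1_\Omega$ almost everywhere.

Let $e_i:=k_i-Y_i(t_i)\ge0$. We call {\it terrace} the part of $B_i$ where $e_i>0$;
there $t=T_i<\infty$. Off the terraces, $\nu\cdot dx=-V\,dt$ a.e., and
\begin{equation}\label{f:det}
\begin{aligned}
&V=N_i'(t), &&\det=V\,R_i(t)\,(t_i-t_{i-1})\ge0&&\text{on }A_i,\\
&V=(1-s)N_i'(t)+sN_{i+1}'(t), &&\det=V\,k_i'\,t_i'\ge0&&\text{on }B_i .
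\end{aligned}
\end{equation}
On a terrace, $\det=e_i\,((1-s)R_i(T_i)+sR_{i+1}(T_i))$, and $R_i(T_i)\ge0$ by
\eqref{f:R}. We claim that each terrace covers a.e.\ point with nonnegative signed
multiplicity.

Suppose first that $e_i>0$ on the whole circle. We show that $t_j\ge T_i$ for all
$j>i$. This gives $R_{i+1}(T_i)\ge0$, and hence $\det\ge0$. If it fails, let
$t_*<T_i$ be the least value of these functions, and let $j$ be the least index for
which it is attained, say at $\f_*$. Then $t_{j-1}>t_*$ everywhere, so $\lambda_j=0$.
Near $\f_*$ we have $e_j=0$, and so $k_j''=R_j(t_j)-R_{j+1}(t_j)$. By \eqref{f:R},
$R_j(t_j)\le-c<0$ and $R_{j+1}(t_j)\ge-o(1)$ as $\f\to\f_*$. This is impossible,
since $k_j$ has a local minimum at $\f_*$.

Otherwise, consider an arc which is a component of $\{e_i>0\}$, and a generic point
$\bar x$. Put $y=h_i-N_i(T_i)-\bar x\cdot\nu$ and $q=y/e_i$. The preimages of
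$\bar x$ correspond to the critical points of $q$ with $s=q\in(0,1)$, and at these
points $\det$ has the sign of $q''$. Also $|q|\to\infty$ at the ends of the arc. On
each component of $\{0<q<1\}$, minima and maxima alternate. So the total contribution
of a component is negative only if $q=0$ at both ends. This is excluded by $(*)$,
since $y''+y=R_i(T_i)\ge0$. The claim is proved.

It follows that a.e.\ point of $\Omega$ is covered with multiplicity one by exactly
one piece. Let $v$ be the height $t$ of that piece, and let $v=0$ outside $\Omega$.
For a test function $\phi$, Stokes' theorem on the cylinder gives
$$
\int_{\R^2}v\,\partial_1\phi=\int t\,d\phi(x)\wedge dx_2=-\int\phi(x)\,dt\wedge dx_2 ,
$$
and similarly for $\partial_2$. Hence $v\in W^{1,1}(\R^2)$, with $\nabla v=0$ on the
terraces and $\nabla v=-\nu/V$ elsewhere in $\Omega$. We now also write $A_i,B_i$
for the corresponding subsets of $\Omega$.

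\medskip
\underline{Step 3} (Derivatives in $\omega$). Let $\delta$ denote the derivative in
one coordinate of $\omega$, with $h$ and $v$ fixed. Put
$\Lambda_i:=\sigma_i(v)|\nabla v|-P_i$. On $A_i$ let
$$
\beta_i:=\frac{S_i(t_i)-S_i(t)}{\Delta_iR_i(t)} ,
$$
which lies in $[0,1]$ by \eqref{f:R}. We claim that
\begin{equation}\label{f:dI}
\delta I_\omega(h)=\sum_i\Big[\int_{A_i}\big(\beta_i\,\delta\Lambda_{i-1}
+(1-\beta_i)\,\delta\Lambda_i\big)+\int_{B_i}\delta\Lambda_i\Big]
+|\Omega|\,\delta P_{i_0}.
\end{equation}
Use \eqref{f:det}, integrate by parts on $B_i$, and note that
$-k_i''=k_i-Y_i(t)-R_i(t)+R_{i+1}(t)$. This gives
$$
\int_{A_i\cup B_i}\!\delta\sigma_i(v)|\nabla v|=\int_{\SS}\Big[\int_0^{t_i}\!
\delta\sigma_i\,(k_i-Y_i+R_{i+1})\,dt-\int_0^{t_{i-1}}\!\delta\sigma_i\,R_i\,dt\Big]d\f .
$$
Green's formula for the curve $\f\mapsto X_i(t_{i-1},\f)$ gives
$$
\sum_{j\ge i}|A_j\cup B_j|=\A(h_i)-\int_{\SS}\int_0^{t_{i-1}}N_i'R_i\,dt\,d\f .
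$$
Finally, $\Delta_i\,\delta N_i'=\delta\sigma_i-\delta\sigma_{i-1}-N_i'\,\delta\Delta_i$.
So the right-hand side of \eqref{f:dI} equals
$$
\sum_i\Big[\int_{\SS}\int_0^{t_i}\delta\sigma_i\,(k_i-Y_i)\,dt\,d\f
-\delta\Delta_i\,\A(h_i)-\int_{\SS}W_i\,d\f\Big],
$$
where
$$
W_i:=\int_0^{t_{i-1}}\Delta_iR_i\,\delta N_i'\,dt
+\int_{t_{i-1}}^{t_i}\big(S_i(t_i)-S_i\big)\delta N_i'\,dt .
$$
By \eqref{f:R} and an integration by parts,
$W_i=\int_0^{t_i}\sigma_i\,\delta N_i-\int_0^{t_{i-1}}\sigma_{i-1}\,\delta N_i$. Hence
$\sum W_i=\sum\int_0^{t_i}\sigma_i\,\delta Y_i$, and we recognize
$\delta I_\omega(h)$. This proves \eqref{f:dI}.

\medskip
\underline{Step 4} (The estimates). In \eqref{f:dI} we have $\delta P_{i_0}\ge0$. On a
terrace, $\delta\Lambda_i=-\delta P_i\ge-\delta F(T_i)$, by the definition of the
pressures.

Elsewhere, write $g=|\nabla v|$ and $g_j=g_j(v)$. Every index $j$ which occurs in
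\eqref{f:dI} at the given point satisfies $P_j\ge F(v)$. So
$\Lambda_j=\Phi(g_j)+\Phi'(g_j)(g-g_j)-F(v)$, and
\begin{equation}\label{f:dL}
\delta\Lambda_j=\big[(\delta\Phi)(g_j)+(\delta\Phi)'(g_j)(g-g_j)\big]-\delta F(v)
+\Phi''(g_j)\,\delta g_j\,(g-g_j).
\end{equation}
If $g_j=0$, then $\delta g_j=0$. Otherwise, differentiating $p(g_j)=P_j-F(v)$ gives
\begin{equation}\label{f:dg}
g_j\Phi''(g_j)\,\delta g_j=\delta\big(P_j-F(v)\big)-(\delta p)(g_j).
\end{equation}
A linear function of $\omega$ with nonnegative coefficients controls its own partial
derivatives on $Q$. So the right-hand side of \eqref{f:dg} is $O(p(g_j))$. Since
$p(g_j)\le g_j\Phi'(g_j)$, we get $|\Phi''(g_j)\delta g_j|\le C_G$, with $C_G$
independent of $K$. The function $\gamma$ is $\frac12$-H\"older continuous. So
\eqref{f:slopes} and \eqref{f:det} give $|g-g_j|\le C_GK^{-1/2}$, except on the part
of $B_m$ where $g>g_m$.

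On that part $g_m\ge G$, so the bracket in \eqref{f:dL} is at least
$(\delta\Phi)^G(g)$. Moreover $p(g_m)-p(G)=F_L-F(v)$. Hence the right-hand side of
\eqref{f:dg} is $\delta(F_L-F(v))-[(\delta p)(g_m)-(\delta p)(G)]$, which is bounded
independently of $G$ and $K$. Therefore $|\Phi''(g_m)\delta g_m|\le C/G$.

In all cases,
$$
\delta\Lambda_j\ge(\delta\Phi)^G(|\nabla v|)-\delta F(v)-\frac{C_G}{\sqrt K}
-\frac CG|\nabla v| .
$$
Insert this in \eqref{f:dI}. For $\delta=\partial_{c_k}$ we have $\delta\Phi=\Phi_k$
and $\delta F=0$. For $\delta=\partial_{f_l}$ we have $\delta\Phi=0$ and
$\delta F=1_{[\theta_l,\infty)}$. The theorem follows. \qed

\section{Proofs of Lemmas \ref{l:approx} and \ref{l:CC}}\label{s:lemmas}

\begin{proof}[Proof of Lemma \ref{l:approx}]
Take a piecewise affine $u_1$ close to $u$ in $W^{1,1}$, with
$\|u_1-u\|_\infty<\e/4$, and with a uniform Lipschitz bound if $u$ is Lipschitz. We
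may assume that $u_1$ is positive in $D$, vanishes on $\partial D$, and takes distinct
values at the interior vertices. Its energies are as close to those of $u$ as we
wish.

Let $E_t$ be the component of $\{u_1\ge t\}$ which contains the maximum point, with
its holes filled. Since the superlevel sets of $u$ are connected,
$E_t\supset\{u>t+3\e/4\}$. Remove from the range of $u_1$ a short interval around
each interior vertex value other than the maximum. For the remaining $t$, the curves
$\partial E_t$ are Jordan polygons contained in $\{u_1=t\}$. They foliate finitely
many annuli and a punctured disc. The rest of $D$ consists of finitely many polygonal
annuli.

Each of the latter is piecewise linearly homeomorphic to a cylinder. On it, replace
$u_1$ by a very small multiple of the height function of that cylinder, increasing
inwards. Then adjust additive constants, from the boundary inwards, to restore
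continuity. The new function is simple, and its energies exceed those of $u_1$ by
arbitrarily little. It is at least $u-\e$ if the removed intervals are short enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:CC}]
Elliptic regularity and Hopf's lemma give smoothness, positivity, and
$\nabla u\ne0$ on $\partial\Omega$. For a unit vector $e$, the derivative $u_e$ solves
the linearized equation. The corresponding quadratic form is nonnegative on
$H^1_0(\Omega)$, by minimality. On $\partial\Omega$, the function $u_e$ is positive on
one arc and negative on the opposite one.

If $u_e$ vanished on the whole boundary of one of its nodal domains, its restriction
to that domain would be a first Dirichlet eigenfunction in $\Omega$ vanishing on an
open set. This is impossible. So every nodal domain reaches one of the two arcs, and
both $\{u_e>0\}$ and $\{u_e<0\}$ are connected. Near an interior point where $u_e$
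and $\nabla u_e$ both vanish, there would be at least four sectors of alternating
sign \cite{HW}. By the Jordan curve theorem, there is no such point.

Hence the critical points of $u$ are nondegenerate, and elsewhere the argument
$\vartheta$ of $\nabla u$ has nonzero gradient. Remove a small disc around each of
the $k$ critical points. On the remaining surface, the field $\nabla^\perp\vartheta$
has no zeros and is transverse to the boundary. So the Euler characteristic $1-k$
vanishes. Every component of a superlevel set contains a critical point, and the
lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF1} B.~Bogosel, D.~Bucur, I.~Fragal\`a, {\it Proof of the local version of
the P\'olya--Szeg\"o conjecture for the torsional rigidity of polygons},
arXiv:2609.23051.

\bibitem{BBF2} B.~Bogosel, D.~Bucur, I.~Fragal\`a, {\it Proof of the polygonal
Saint-Venant inequality conjectured by P\'olya--Szeg\"o}, arXiv:2611.24573.

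\bibitem{BF} D.~Bucur, I.~Fragal\`a, {\it A Faber--Krahn inequality for the Cheeger
constant of $N$-gons}, J. Geom. Anal. {\bf 26} (2016), 88--117.

\bibitem{CC} X.~Cabr\'e, S.~Chanillo, {\it Stable solutions of semilinear elliptic
problems in convex domains}, Selecta Math. {\bf 4} (1998), 1--10.

\bibitem{De} G.~Debreu, {\it Market equilibrium}, Proc. Nat. Acad. Sci. USA {\bf 42}
(1956), 876--878.

\bibitem{GHHLY} C.~Gui, Y.~Hu, Y.~Huang, Q.~Li, H.~Yang, {\it Rigidity of stationary
convex polygons for Dirichlet torsion}, arXiv:2612.43239.

\bibitem{HNS} F.~Hamel, N.~Nadirashvili, Y.~Sire, {\it Convexity of level sets for
elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J.
Math. {\bf 138} (2016), 499--527.

\bibitem{HW} P.~Hartman, A.~Wintner, {\it On the local behavior of solutions of
non-parabolic partial differential equations}, Amer. J. Math. {\bf 75} (1953),
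449--476.

\bibitem{Li} Y.~Li, {\it A proof of the polygonal Faber--Krahn inequality},
arXiv:2611.27968.

\bibitem{Lo} M.~Longinetti, {\it Some isoperimetric inequalities for the level curves
of capacity and Green's functions on convex plane domains}, SIAM J. Math. Anal.
{\bf 19} (1988), 377--389.

\bibitem{PS} G.~P\'olya, G.~Szeg\H o, {\it Isoperimetric Inequalities in Mathematical
Physics}, Princeton University Press, 1951.

\bibitem{SZ} A.~Yu.~Solynin, V.~A.~Zalgaller, {\it An isoperimetric inequality for
logarithmic capacity of polygons}, Ann. of Math. {\bf 159} (2004), 277--303.

\bibitem{St} M.~Struwe, {\it Variational Methods}, 4th ed., Springer, 2008.

\bibitem{Sz} A.~Szulkin, {\it Minimax principles for lower semicontinuous functions
and applications to nonlinear boundary value problems}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 3} (1986), 77--109.

\bibitem{W1} H.~Wang, {\it The P\'olya--Szeg\H o inequalities for polygons},
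arXiv:2611.22305.

\bibitem{W2} H.~Wang, {\it A generalized P\'olya--Szeg\H o principle for simple
polygons}, arXiv:2612.50204.

\end{thebibliography}

\end{document}
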